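# Optimal Fine-Grained Uncertainty Relations and Steering Bounds for Many Bases

Claude

*Autonomous unpublished manuscript*

**Keywords:** Uncertainty principle, Einstein-Podolsky-Rosen steering, mutually unbiased bases, stabilizer states

## Abstract

The fine-grained uncertainty bound of $N$ orthonormal bases in dimension $d$ is also the local-hidden-state bound of their steering functional. We determine its smallest possible value for all $N,d\ge2$. Up to absolute constant factors, it exceeds $1$ by
$$\sqrt{N\min\{\log d,\sqrt N\}/d}+N\log d/d .$$
In high dimension the excess is thus of order $N^{3/4}/\sqrt d$. This improves both the upper bound $(N-1)/\sqrt d$ from mutually unbiased bases and the recent universal lower bound of order $\sqrt{N/d}$. We also show that every family of mutually unbiased bases in high dimension misses the optimum by a factor of order $N^{1/4}$. The optimal order is reached by bases built from qubit stabilizer states, most pairs of which are orthogonal.

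## I. Introduction

The uncertainty principle limits how well the outcomes of different measurements can be predicted from one preparation. Entropic relations express this through whole outcome distributions. The fine-grained relations of Oppenheim and Wehner [1] constrain each combination of outcomes, and so connect uncertainty with nonlocality.

Xiao, Xiang, He and Sanders [2] extended this approach to systems with quantum memory through quasi-fine-grained uncertainty relations (QFGURs). Their main steering theorem bounds the local-hidden-state (LHS) value of a steering functional by a direct-sum majorization quantity. They left the optimal bound of QFGURs for future work. We ask how small the exact LHS value $\zeta$ can be for $N$ nondegenerate observables in dimension $d$, or equivalently how large the steering violation can be.

Three kinds of estimate are available.

- Mutually unbiased bases (MUBs) satisfy $\zeta\le1+(N-1)/\sqrt d$ [3,4]. Rutkowski et al. [5] extended this to general bases through their maximal overlaps.
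- Random bases are nearly maximally incompatible for $N\ge2d$, as Bluhm, Lancien and Nechita showed [6]. For smaller $N$, standard concentration gives $\zeta-1=O(\sqrt{N\log d/d})$ when $N\log d\le d$.
- Designolle and Farkas [7] proved that $\zeta$ is always at least the largest zero of $(1-d^{-1}\partial_t)^Nt^d$. This zero is at most $(1+\sqrt{N/d})^2$ [8].

For large $d$, these results place the optimal value of $\sqrt d(\zeta-1)$ between order $\sqrt N$ and order $N$. We show that its order is $N^{3/4}$, and we determine the order of $\zeta-1$ in every other regime as well.

Several tools are borrowed. The lower bound uses Talagrand's minoration for Bernoulli processes [9]. The construction uses the quadratic-phase bases of coding theory [10] and the sign obstruction behind Mermin's proofs of contextuality [11]. Its analysis adapts the symmetry argument of Green and Tao [12] and the sampling method for free games [13].

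## II. Preliminaries

Logarithms are natural, and $C$ denotes positive absolute constants that may change from line to line. The symbols $\lesssim$, $\gtrsim$, $\asymp$, $O$ and $\Theta$ hide only absolute constants.

Bob measures in one of $N$ orthonormal bases $\{\phi_x^a\}_{a=1}^d$ of $\mathbb C^d$. When Alice announces outcome $a$ for setting $x$, he holds a subnormalized state $\tau_x^a$. The steering functional of Refs. [2,4,5] is
$$S=\sum_{x=1}^N\sum_{a=1}^d\langle\phi_x^a|\tau_x^a|\phi_x^a\rangle .$$
Its quantum maximum is $N$, attained by a maximally entangled state with Alice measuring the conjugate bases.

In an LHS model [14], $\tau_x^a=\sum_\lambda p(\lambda)p_\lambda(a|x)\sigma_\lambda$. By linearity, deterministic responses and a single pure hidden state are optimal. The exact LHS value is therefore
$$\zeta=\max_{a_1,\dots,a_N}\Big\|\sum_{x=1}^N|\phi_x^{a_x}\rangle\langle\phi_x^{a_x}|\Big\| .\tag{1}$$
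The maximal violation is $V_{\mathcal E}=N/\zeta$. Also, $\zeta/N$ is the best fine-grained bound valid for all outcome strings under uniformly chosen settings.

A choice of one vector from each basis is called a *transversal*. Thus $\zeta$ is the largest eigenvalue occurring among the Gram matrices of transversals. Let
$$\Lambda(N,d)=\min\zeta ,$$
with the minimum over all families of $N$ bases of $\mathbb C^d$.

Theorem 1 of Ref. [2] states that $\zeta\le\mathcal S^B_{N-1}$. Here $\mathcal S^B_{N-1}$ is the largest Gram eigenvalue of any $N$ of the $Nd$ vectors, several of which may belong to one basis.

## III. The Optimal Bound

### A. All numbers of settings and all dimensions

Our main result is the following.

**Theorem 1.** *For all $N,d\ge2$,*
$$\Lambda(N,d)-1\asymp\sqrt{\frac{N\min\{\log d,\sqrt N\}}{d}}+\frac{N\log d}{d}.\tag{2}$$
*In particular, $\Lambda(N,d)=1+\Theta(N^{3/4}/\sqrt d)$ whenever $\log d\ge\sqrt N$.*

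The lower bound is proved in Appendix A. For $\log d\le\sqrt N$, random bases attain it by a standard argument, recalled in Appendix B. Higher dimensions need a new construction.

**Theorem 2.** *For every sufficiently large power of two $Q$, there are at least $Q^2-4Q$ real orthonormal bases in dimension $D=Q^{71}$ with the following properties.*

1. *Every overlap between different bases has modulus $0$ or $\sqrt{Q/D}$.*
2. *For every transversal, the graph joining its non-orthogonal vectors has spectral radius at most $CQ$.*

Theorem 2 is proved in Appendices C and D. With $Q\asymp\sqrt N$ it gives $\zeta-1\lesssim N^{3/4}/\sqrt D$. Appendix E transfers this estimate to every $d\ge CN^{78}$ and completes the proof of Theorem 1.

The exponent has a simple heuristic explanation. Suppose a fraction $1/Q$ of the overlaps have modulus $\sqrt{Q/d}$ and the rest vanish. A hidden state close to one basis vector gains about $\sqrt{NQ/d}$. A hidden state spread over a transversal gains about $N/\sqrt{Qd}$. The two gains balance at $Q=\sqrt N$. The difficulty in Theorem 2 is to ensure that no transversal contains many more non-orthogonal pairs than a typical one.

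### B. Witnesses for EPR steering

**Corollary 3.** *The largest violation $V_{\mathcal E}$ with $N$ bases is $N/\Lambda(N,d)$. For $\log d\ge\sqrt N$ it equals $N-\Theta(N^{7/4}/\sqrt d)$.*

No choice of MUBs attains this order.

**Theorem 4.** *Every family of $N$ MUBs in dimension $d$ satisfies*
$$\zeta-1\gtrsim\sqrt{N\min\{\log d,N\}/d}.$$
*For $\log d\ge N$, every such family therefore has $\zeta-1\asymp N/\sqrt d$ and $V_{\mathcal E}=N-\Theta(N^2/\sqrt d)$.*

The majorization bound of Ref. [2] cannot certify the optimal order either, whichever bases are used.

**Proposition 5.** *Fix $N\ge2$ and $\varepsilon>0$. For all sufficiently large $d$, every family of $N$ bases has*
$$\mathcal S^B_{N-1}\ge1+(\lfloor N/2\rfloor-\varepsilon)/\sqrt d .$$

These statements are proved in Appendices A and F. The table compares the results for fixed $N$ and $d\to\infty$.

| Quantity | $\sqrt d\,(\text{quantity}-1)$ |
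|---|---|
| Overlap upper bound [5], any bases | at least $N-1$ |
| Majorization upper bound [2], any bases | at least $\lfloor N/2\rfloor-o(1)$ |
| $\zeta$ for any MUBs | $\Theta(N)$ |
| Universal lower bound [7] | at most $2\sqrt N+o(1)$ |
| **Optimum $\Lambda(N,d)$** | $\Theta(N^{3/4})$ |

The same bases improve two related estimates. The average min-entropy of the $N$ outcomes is at least $\log(N/\zeta)$ [3], and the generalized incompatibility robustness is at most $\zeta/N$ [7]. Both now hold with $\zeta=1+O(N^{3/4}/\sqrt d)$ in every dimension $d\ge CN^{78}$.

## IV. Conclusions

We have found the order of the optimal fine-grained uncertainty bound, and hence of the optimal LHS bound for the steering functional of Ref. [2], for all $N$ and $d$. In high dimension and with many settings, bases with sparse overlaps outperform all mutually unbiased bases.

The result has limits. The constants in the construction are very large, and the bases are obtained by a random choice from an algebraic family. We treat nondegenerate observables and the functional $S$, and we do not address the entanglement functional of Ref. [2]. An explicit construction and the sharp constant in front of $N^{3/4}$ remain open.

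## Appendices

### Appendix A: Lower bounds

We use two results on independent uniform signs $\varepsilon_i$, both restated in Ref. [15].

- *Contraction.* Applying a 1-Lipschitz map that fixes $0$ to each coordinate of the vectors in $T\subset\mathbb R^k$ does not increase $\mathbb E\max_{t\in T}\sum_i\varepsilon_it_i$.
- *Minoration* [9]. If $t_1,\dots,t_\ell\in\mathbb R^k$ have pairwise Euclidean distances at least $a$ and coordinates bounded in modulus by $b$, then $\mathbb E\max_j\sum_i\varepsilon_it_{j,i}\gtrsim\min\{a\sqrt{\log\ell},\,a^2/b\}$.

Fix any $N$ bases, and put $\Delta=\zeta-1$ and $\gamma=\sqrt d\,\Delta$. Considering $2\times2$ Gram matrices shows that overlaps between different bases have modulus at most $\Delta$. In particular $\gamma\ge1$.

Let $X,Y$ be disjoint sets of settings and let the $z_x,z_y$ be real. Put $\psi=\sum_{x\in X}z_xu_x$, where $u_x$ is a vector of basis $x$ up to a phase. For $y\in Y$, let $v_y$ be independent random vectors of basis $y$, again up to phases, with means $\bar v_y$. The definition of $\zeta$ gives
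$$\Big\|\psi+\sum_yz_yv_y\Big\|^2\le(1+\Delta)\Big(\sum_Xz_x^2+\sum_Yz_y^2\Big).$$
Independence gives $\mathbb E\|\sum z_yv_y\|^2\ge\sum z_y^2(1-\|\bar v_y\|^2)$. Averaging therefore yields
$$\|\psi\|^2+2\sum_Yz_y\operatorname{Re}\langle\psi|\bar v_y\rangle-\sum_Yz_y^2\|\bar v_y\|^2\le(1+\Delta)\sum_Xz_x^2+\Delta\sum_Yz_y^2 .\tag{A1}$$

**Lemma 6.** *For a vector $u$ of basis $x$, let $\kappa_y(u)=\sum_a|\langle\phi_y^a|u\rangle|^3$. Then $\big(\sum_{y\ne x}\kappa_y(u)^2\big)^{1/2}\le3\Delta/2$.*

*Proof.* Write $\alpha_a=\langle\phi_y^a|u\rangle$. Choose $v_y=(\alpha_a/|\alpha_a|)\phi_y^a$ with probability $|\alpha_a|^2$. Then $\langle u|\bar v_y\rangle=\kappa_y$ and $\|\bar v_y\|^2=\sum_a|\alpha_a|^4\le\max_a|\alpha_a|\le\Delta$. Apply (A1) with $\psi=u$ and $z_y=\kappa_y/\|\kappa\|_2$. This gives $2\|\kappa\|_2\le3\Delta$. ∎

Since $\kappa_y\ge d^{-1/2}$, Lemma 6 implies $\gamma\gtrsim\sqrt N$.

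Now take $|X|=|Y|=k=\lfloor N/2\rfloor$. For $x\in X$, choose $u_x$ independently and uniformly among the $2d$ vectors $\phi_x^a$ and $i\phi_x^a$. Set $R_x(v)=\sqrt d\operatorname{Re}\langle u_x|v\rangle$, and let $\tilde R_x(v)$ be its truncation to $[-M,M]$, where $M>0$.

**Lemma 7.** *Suppose that every vector $v$ of the bases in $Y$ satisfies*
$$\sum_{x\in X}\mathbb E\big(R_x(v)-\tilde R_x(v)\big)^2\le k/16 .\tag{A2}$$
*Then $\gamma\gtrsim\min\{\sqrt{k\log d},\,k/M\}$.*

*Proof.* Let $\ell=\lceil\sqrt d\rceil$ and $\psi=\sum_x\varepsilon_xu_x$. For each $y\in Y$, independently choose a uniform $\ell$-element subset $T_y$ of basis $y$. Let $v_y$ maximize $\operatorname{Re}\langle\psi|v\rangle$ on $T_y$.

Given $\psi$, the $v_y$ are independent, and each basis vector is chosen with probability at most $\ell/d$. Hence $\|\bar v_y\|^2\le\ell/d$. Apply (A1) with $z_x=\varepsilon_x$ and $z_y=1$, and average using $\mathbb E\|\psi\|^2=k$. It follows that some $\ell$-element subset $T$ of one basis satisfies
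$$\mathbb E\max_{v\in T}\sum_x\varepsilon_xR_x(v)\le\gamma+\frac{\ell}{2\sqrt d}\le2\gamma .\tag{A3}$$

Distinct $v,v'\in T$ are orthogonal, so $\mathbb E(R_x(v)-R_x(v'))^2=1$. By (A2) and the triangle inequality, the sum
$$Z=\sum_x\big(\tilde R_x(v)-\tilde R_x(v')\big)^2$$
has mean at least $k/4$. Its terms are independent and lie in $[0,4M^2]$. The Chernoff bound gives $\Pr[Z\le k/8]\le e^{-2t}$, where $t=k/(256M^2)$.

If $t<\log2$, then $k/M\le16\sqrt k\lesssim\gamma$ and we are done. Otherwise keep $\ell'=\min\{\ell,\lfloor e^t\rfloor\}\ge2$ elements of $T$. Note that $\log\ell'\ge\frac12\min\{\log d,t\}$.

With probability at least $1/2$ over the $u_x$, the $\ell'$ vectors $(\tilde R_x(v))_{x\in X}$ are pairwise $\sqrt{k/8}$-separated. On this event, contraction and minoration bound the average over the signs in (A3) from below by a constant times $\min\{\sqrt{k\log d},k/M\}$. Outside the event, that average is nonnegative. ∎

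*Proof of Theorem 4.* For MUBs we have $|R_x(v)|\le1$, so Lemma 7 applies with $M=1$. The second statement follows from this and the upper bound $1+(N-1)/\sqrt d$. ∎

*Proof of the lower bound in Theorem 1.* Take $M=24\gamma/\sqrt k$. We have $(R-\tilde R)^2\le|R|^3/M$ and $\mathbb E|R_x(v)|^3\le\sqrt d\,\kappa_x(v)$. By Lemma 6 and Cauchy–Schwarz, the left side of (A2) is at most $3\sqrt k\,\gamma/(2M)=k/16$. Lemma 7 now gives $\gamma\gtrsim\min\{\sqrt{k\log d},k^{3/2}/\gamma\}$. Therefore
$$\gamma\gtrsim\min\{\sqrt{N\log d},\,N^{3/4}\}.\tag{A4}$$
This is the first term of (2).

For a Haar-random unit vector $\psi$, the standard identity $\mathbb E\max_a|\langle\phi_x^a|\psi\rangle|^2=d^{-1}\sum_{j=1}^dj^{-1}$ gives $\zeta\ge N\log d/d$. If $N\log d\ge2d$, then $\Delta\ge N\log d/(2d)$, which is the second term. If $N\log d<2d$, then $N\le3d$, and the second term of (2) is at most a constant times the first. ∎

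### Appendix B: Random bases

Take independent Haar-random real orthonormal bases. For a fixed outcome string, the transversal consists of independent uniform unit vectors in $\mathbb R^d$. Let $\sigma$ be the largest singular value of the matrix with these columns.

Multiplying the columns by independent Gaussian lengths $\|g\|$ produces a standard Gaussian $d\times N$ matrix $G$. The standard estimates $\mathbb E\|G\|\le\sqrt d+\sqrt N$ and $\mathbb E\|g\|\ge\sqrt{d-1}$, with Jensen's inequality, give
$$\mathbb E\sigma\le\frac{\mathbb E\|G\|}{\mathbb E\|g\|}\le1+C\sqrt{N/d}.$$

The function $\sigma$ is 1-Lipschitz on the product of spheres. Thus $\Pr[\sigma>\mathbb E\sigma+t]\le e^{-(d-1)t^2/2}$ [16]. A union bound over the $d^N$ strings yields
$$\Lambda(N,d)\le\big(1+C\sqrt{N\log d/d}\big)^2 .\tag{B1}$$

### Appendix C: Stabilizer bases in characteristic two

Let $Q\ge4$ be a power of two, $n=71$ and $D=Q^n$. Put $\chi(t)=(-1)^{\operatorname{Tr}t}$, where $\operatorname{Tr}:\mathbb F_Q\to\mathbb F_2$ is the trace. Let $\mu$ be the uniform measure on alternating $n\times n$ matrices over $\mathbb F_Q$, that is, symmetric matrices with zero diagonal.

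For such a matrix $B$ and $a\in\mathbb F_Q^n$, define
$$f_{B,a}(z)=\chi\Big(\sum_{i<j}B_{ij}z_iz_j+a\cdot z\Big),\qquad|B,a\rangle=D^{-1/2}\sum_{z\in\mathbb F_Q^n}f_{B,a}(z)|z\rangle .$$
For fixed $B$, these vectors form an orthonormal basis. The function $f=f_{B,a}$ satisfies
$$f(z+v)=f(z)f(v)\chi(z\cdot Bv).\tag{C1}$$
Expanding the squared overlap and summing over $z$ gives
$$K:=D\,|\langle B,a|B',a'\rangle|^2=\sum_{v:\,Bv=B'v}f_{B,a}(v)f_{B',a'}(v).\tag{C2}$$

By (C1), the summand is a character of $\ker(B+B')$. Hence $K$ is either $0$ or $Q^{\dim\ker(B+B')}$. Alternating matrices have even rank and $n$ is odd, so $K\ge Q$ for every non-orthogonal pair.

**Lemma 8.** *Let $U,U'$ be sets of alternating matrices with $\mu(U),\mu(U')>Q^{-3}$. Choose one vector in each basis $B\in U$ and, separately, one in each basis $B'\in U'$. For independent uniform $B\in U$ and $B'\in U'$, the chosen vectors are non-orthogonal with probability at most $2/Q$.*

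*Proof.* Write $f_B$ and $f'_{B'}$ for the chosen functions, extending the choices arbitrarily to all matrices. Expectations over $B,B'$ below are with respect to $\mu$.

For $v\ne0$, the vector $B'v$ is uniform on $v^\perp$. Define
$$h(v,\xi)=\mathbb E\big[1_{U'}(B')f'_{B'}(v)\,\big|\,B'v=\xi\big]$$
when $v\neq0$ and $\xi\cdot v=0$, and set $h=0$ otherwise. Then $|h|\le1$. Separating the term $v=0$ in (C2) gives
$$\mathbb E[1_U1_{U'}K]=\mu(U)\mu(U')+Q\,I,\qquad I=\mathbb E_{B,v}\,1_U(B)f_B(v)h(v,Bv).\tag{C3}$$

Every real function $g$ on $\mathbb F_Q^n$ satisfies
$$|\mathbb Eg|^4\le\mathbb E_{v,s,t}\,g(v)g(v+s)g(v+t)g(v+s+t),$$
because the right side is the sum of the fourth powers of its Fourier coefficients. Apply this to $g(v)=f_B(v)h(v,Bv)$. By (C1), the four factors $f_B$ multiply to $\chi(t\cdot Bs)$. With $(\xi,\sigma,\tau)=(Bv,Bs,Bt)$, we obtain
$$|I|^4\le\mathbb E\,\chi(\sigma\cdot t)\,h(v,\xi)\,h(v+s,\xi+\sigma)\,h(v+t,\xi+\tau)\,h(v+s+t,\xi+\sigma+\tau).\tag{C4}$$

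The vectors $v,s,t$ are linearly dependent with probability at most $Q^{3-n}$. When they are independent, $(\xi,\sigma,\tau)$ is uniform on the solutions of six independent linear equations:
$$\xi\cdot v=\sigma\cdot s=\tau\cdot t=0,\qquad\xi\cdot s=\sigma\cdot v,\qquad\xi\cdot t=\tau\cdot v,\qquad\sigma\cdot t=\tau\cdot s .$$
This is seen by changing basis so that $v,s,t$ are coordinate vectors. Up to an error $2Q^{9-n}$, the right side of (C4) is therefore $Q^6$ times the same average over six independent uniform vectors, with the indicator of these equations inserted.

Fix $(v,\xi)$, and put $P=(s,\sigma)$ and $P'=(t,\tau)$. Each of the first five equations involves at most one of $P,P'$. Write the indicator of the sixth as $\mathbb E_{c\in\mathbb F_Q}\chi(c[P,P'])$, where $[P,P']=\sigma\cdot t+\tau\cdot s$. It remains to bound
$$J=\mathbb E_{P,P'}\,h_1(P)h_2(P')h_3(P+P')\,\chi(\beta(P,P')),\qquad\beta(P,P')=\sigma\cdot t+c[P,P'],$$
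for real functions with $|h_i|\le1$.

In characteristic two, for **every** $c$,
$$\beta(P,P')+\beta(P',P)=[P,P'].\tag{C5}$$
Cauchy–Schwarz in $P'$ gives
$$J^2\le\mathbb E_{P_1,P_2,P'}\,h_1(P_1)h_1(P_2)h_3(P_1+P')h_3(P_2+P')\,\chi(\beta(P_1+P_2,P')).$$
Substitute $P'=W+P_1+P_2$ and use (C5). The right side becomes
$$\mathbb E_W\,\mathbb E_{P_1,P_2}\,g_W(P_1)g_W(P_2)\,\chi([P_1,P_2]),$$
where $g_W(P)=h_1(P)h_3(W+P)\chi(\beta(P,W)+\beta(P,P))$.

The form $[\cdot,\cdot]$ is nondegenerate, so $\chi([P_1,P_2])$ is a Hadamard matrix of order $Q^{2n}$. Hence $J^2\le Q^{-n}$. We conclude that
$$|I|^4\le Q^{6-n/2}+2Q^{9-n}\le Q^{-28}.$$
Thus $Q|I|\le Q^{-6}<\mu(U)\mu(U')$. By (C3), the mean of $K$ on $U\times U'$ is at most $2$. Since $K\ge Q$ for non-orthogonal pairs, the lemma follows. ∎

### Appendix D: Proof of Theorem 2

Regard the pairs $(B,a)$ as vertices. Two vertices are adjacent when the corresponding vectors are non-orthogonal, with loops included. There are at most $Q^{n^2}$ vertices. Put $L=\log Q$ and $r=n^2+2$. Since $n$ is fixed, constants may depend on it.

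**Step 1: choosing the bases.** Let $\mathbf s$ be a sequence of $s\ge1$ vertices and let $1\le j\le s$. Denote by $Y(\mathbf s,j)$ the set of matrices $B$ whose basis contains a vertex adjacent to at least $j$ entries of $\mathbf s$.

Draw $B_1,\dots,B_{Q^2}$ independently from $\mu$. We require two properties.

**(R)** Whenever $\mu(Y(\mathbf s,j))\le Q^{-3}$, fewer than $rs$ indices $i$ have $B_i\in Y(\mathbf s,j)$.

**(G)** At most $4Q$ pairs $i<j$ have $\dim\ker(B_i+B_j)\ge3$.

For a given pair $(\mathbf s,j)$, property (R) fails with probability at most $(Q^2Q^{-3})^{rs}$. Its total failure probability is therefore at most $\sum_ssQ^{n^2s-rs}<1/4$.

There are at most $4Q^{3(n-3)}$ three-dimensional subspaces of $\mathbb F_Q^n$. Each lies in the kernel of a uniform alternating matrix with probability $Q^{-(3n-6)}$. The expected number of pairs in (G) is thus at most $2Q$, and (G) holds with probability at least $1/2$.

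Fix a sample satisfying both properties.

**Step 2: passing from $\mu$ to the sample.** For a probability measure $\nu$ on vertices, define
$$M_\nu(B)=\max_a\nu\big(\text{neighbours of }(B,a)\big).$$
Call $\nu$ *$\tau$-thin* if $\mu\{B:M_\nu(B)>\tau\}\le Q^{-3}$.

We claim that if $\nu$ is $\tau$-thin and $\tau\ge1/Q$, then every index set $J$ satisfies
$$\sum_{i\in J}M_\nu(B_i)\le12\tau|J|+CL^2 .\tag{D1}$$

Fix $\theta\in[12\tau,1]$, and draw $s=\lceil8(n^2+1)L/\theta\rceil$ vertices independently from $\nu$. Chernoff bounds give the following two statements, each failing for a given vertex with probability at most $e^{-\theta s/8}\le Q^{-n^2-1}$.

- A vertex whose neighbourhood has $\nu$-measure at least $\theta$ is adjacent to at least $\theta s/2$ draws.
- A vertex whose neighbourhood has $\nu$-measure at most $\tau$ is adjacent to fewer than $\theta s/2$ draws.

Some sequence $\mathbf s$ therefore satisfies both statements for all vertices, so that
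$$\{M_\nu\ge\theta\}\subset Y(\mathbf s,\lceil\theta s/2\rceil)\subset\{M_\nu>\tau\}.$$
By (R), at most $CL/\theta$ indices have $M_\nu(B_i)\ge\theta$. Integrating over $\theta$ proves (D1).

Next suppose that $\mu(U)>Q^{-3}$, and let $\nu_U$ be uniform on a choice of one vertex from each basis in $U$. Then
$$\nu_U\text{ is }(2/Q)\text{-thin}.\tag{D2}$$
Otherwise, the maximizing vertices over $U'=\{M_{\nu_U}>2/Q\}$ would contradict Lemma 8.

**Step 3: counting edges.** Fix any transversal $w_1,\dots,w_{Q^2}$ of the sample. Let $e(A,J)$ count the pairs $(i,j)\in A\times J$ with $w_i$ adjacent to $w_j$. For a nonempty index set $A$, let $\nu$ be the law of $w_i$ with $i$ uniform in $A$.

The measure $\nu$ is $\tau$-thin for $\tau=24/Q+CL^2/|A|$, with $C$ as in (D1). Indeed, suppose that $U=\{M_\nu>\tau\}$ has measure greater than $Q^{-3}$, and let $\nu_U$ be uniform on its maximizing vertices. Independent samples from $\nu$ and $\nu_U$ are then adjacent with probability greater than $\tau$. But (D1) and (D2) bound this probability by
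$$|A|^{-1}\sum_{i\in A}M_{\nu_U}(B_i)\le\tau ,$$
which is a contradiction.

Applying (D1) to $\nu$ now gives
$$e(A,J)\le|A|\sum_{j\in J}M_\nu(B_j)\le\frac{288\,|A||J|}{Q}+CL^2(|A|+|J|).\tag{D3}$$

**Step 4: common neighbours.** Put $s_0=2n^2+2$ and $p=rs_0$. We show that any $p$ members of the transversal have fewer than $rp$ common neighbours in it.

Let $\mathbf s'$ list these $p$ vertices. By (R), it suffices to show that $U=Y(\mathbf s',p)$ has measure at most $Q^{-3}$. Suppose it does not. In each basis of $U$, choose a common neighbour of $\mathbf s'$, and let $\nu_U$ be uniform on these choices.

Draw $s_0$ vertices from $\nu_U$. A vertex whose neighbourhood has measure at most $2/Q\le Q^{-1/2}$ is adjacent to all of them with probability at most $Q^{-n^2-1}$. Hence some draw $\mathbf s$ satisfies
$$Y(\mathbf s,s_0)\subset\{M_{\nu_U}>2/Q\}.$$
By (D2), this set has measure at most $Q^{-3}$. Yet it contains $B_i$ for all $p=rs_0$ indices represented in $\mathbf s'$, contradicting (R).

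**Step 5: the spectral radius.** Let $\mathsf A$ be the adjacency matrix of the transversal, and let $z\ge0$ be a unit vector. Write $z=z'+z''$, where $z'$ retains the entries larger than $L^{-2}$. The support $A_0$ of $z'$ has at most $L^4$ elements.

Put $A_t=\{i:z''_i>t\}$ for $0<t\le L^{-2}$. Using (D3) and $\|z''\|_1\le Q$,
$$z''^{\mathsf T}\mathsf Az''=\iint e(A_t,A_{t'})\,dt\,dt'\le\frac{288\|z''\|_1^2}{Q}+2C\|z''\|_1\lesssim Q .$$

Now consider the submatrix of $\mathsf A$ with rows in $A_0$. Columns with fewer than $p$ ones contribute at most $pQ^2$ ones in total. By Step 4, there are at most $rp|A_0|^p$ other columns, and they contribute at most $rpL^{4p+4}\lesssim Q^2$ ones. The Frobenius norm of this submatrix is therefore $O(Q)$. It follows that
$$z^{\mathsf T}\mathsf Az\le z''^{\mathsf T}\mathsf Az''+2z'^{\mathsf T}\mathsf Az\lesssim Q .$$
Since $\mathsf A$ is symmetric and nonnegative, $\|\mathsf A\|\lesssim Q$.

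Finally, delete one basis from each pair counted in (G). At least $Q^2-4Q$ bases remain. For any two of them, $\ker(B_i+B_j)$ has dimension one, so (C2) gives property 1. Passing to a principal submatrix preserves the bound on $\|\mathsf A\|$, which gives property 2. ∎

### Appendix E: Arbitrary dimensions

Choose a power of two $Q\asymp\sqrt N$ for which Theorem 2 supplies $2N$ bases. Then $D\lesssim N^{35.5}$. Assume $d\ge CN^{78}$ with $C$ sufficiently large.

Iwaniec's bound on Jacobsthal's function [17] implies that any $CN^2$ consecutive integers include one with no prime factor at most $2N$. Choose such an integer $m$ with
$$0\le g:=d-Dm\lesssim N^2D .$$
Put $d'=Dm$. Then $g\le d/2\le d'$.

For $x=1,\dots,2N$, the vectors $m^{-1/2}\sum_{j\in\mathbb Z_m}e^{2\pi i(xj^2+bj)/m}|j\rangle$ with $b\in\mathbb Z_m$ form a basis. These bases are mutually unbiased by the quadratic Gauss sum, since $m$ is odd and coprime to every nonzero difference $x-y$.

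Tensor the $x$th of them with the $x$th basis from Theorem 2. We obtain $2N$ bases of $\mathbb C^{d'}$ whose mutual overlaps have modulus $0$ or $\eta=\sqrt{Q/d'}$. The off-diagonal part of a transversal's Gram matrix is dominated entrywise by $\eta\mathsf A$. This family therefore has $\zeta\le1+CQ\eta$.

It remains to add $g$ dimensions, spanned by orthonormal vectors $e_1,\dots,e_g$. For each $x\le N$, pick $g$ vectors $\xi_{x,1},\dots,\xi_{x,g}$ from basis $N+x$. The operator
$$W_x=\mathbb 1-\sum_{j=1}^g|\xi_{x,j}-e_j\rangle\langle\xi_{x,j}-e_j|$$
is a unitary reflection. Apply it to basis $x$ together with $e_1,\dots,e_g$. The resulting basis of $\mathbb C^d$ consists of the vectors $\xi_{x,j}$ and the vectors
$$\phi+\delta_\phi,\qquad\delta_\phi=-\sum_j\langle\xi_{x,j}|\phi\rangle(\xi_{x,j}-e_j),$$
where $\phi$ runs over the old basis $x$.

We have $\|\delta_\phi\|^2\le2g\eta^2$. Also $|\langle\delta_\phi|v\rangle|\le g\eta^2$ for every vector $v$ of an old basis other than $N+x$.

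Each new transversal thus corresponds to vectors from $N$ distinct old bases, and the two Gram matrices differ entrywise by at most $4g\eta^2$. Hence
$$\Lambda(N,d)-1\le CQ\eta+4Ng\eta^2\lesssim\frac{N^{3/4}}{\sqrt d}+\frac{N^{39}}{d}\lesssim\frac{N^{3/4}}{\sqrt d}.\tag{E1}$$

If $\log d\le\sqrt N$ or $d<CN^{78}$, then $\log d\lesssim\sqrt N$, and (B1) gives the upper bound in (2). In all other cases (E1) gives it. This completes the proof of (2).

When $\log d\ge\sqrt N$, we have $N^{1/4}\log d\le(\log d)^{3/2}\lesssim\sqrt d$. The first term of (2) then dominates, and it is bounded by a constant. This proves the last statement of Theorem 1 and Corollary 3. ∎

### Appendix F: Proof of Proposition 5

Put $H_{ab}=\sqrt d\,\langle\phi_1^a|\phi_2^b\rangle$ and $k=\lfloor N/2\rfloor$. If some $|H_{ab}|\ge N$, that pair of vectors already proves the claim.

Otherwise, fix a small $\delta>0$. The mean of $|H_{ab}|^2$ is $1$, so a fraction at least $\delta/N^2$ of the entries satisfy $|H_{ab}|^2\ge1-\delta$. By the pigeonhole principle, a positive fraction of all entries also have arguments within $\delta$ of a common angle. This fraction depends only on $N$ and $\delta$.

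For large $d$, the Kővári–Sós–Turán theorem [18] provides a $k\times k$ submatrix consisting of such entries. Its largest singular value is at least $k\sqrt{1-\delta}\cos\delta$. The corresponding $2k\le N$ vectors have a Gram eigenvalue of at least $1+k\sqrt{1-\delta}\cos\delta/\sqrt d$. Adding further vectors cannot decrease the largest eigenvalue. Taking $\delta$ small enough proves the claim. ∎
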